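\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,hyperref}

\newtheorem{theoremat}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\WW}{\mathbb{W}}
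\newcommand{\one}{\mathbf{1}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\CMod}{\cC\text{-}\mathrm{Mod}}
\newcommand{\CTamb}{\cC\text{-}\mathrm{Tamb}}
\newcommand{\pto}{\nrightarrow}
\newcommand{\lr}[1]{\langle #1\rangle}

\begin{document}
\title[Tambara modules and a converse to Ostrik's theorem]{Non-cyclic module categories, Tambara modules and a converse to Ostrik's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stroi\'nski identified the cyclic module categories over a linear monoidal category $\cC$ with the algebras in the category $\cT$ of Tambara modules on $\cC$. We remove the cyclicity assumption: Cauchy complete $\cC$-module categories are the same as Cauchy complete $\cT$-enriched categories, and Tambara modules are the same as enriched bimodules. We then determine all cocomplete monoidal categories which can replace $\cT$ in this statement. If underlying categories are to be preserved, $\cT$ is the only one. Finally, we prove that Ostrik's reconstruction by algebra objects holds only when $\cC$ has left duals, and that a finite multiring category satisfies Ostrik's theorem if and only if it is rigid.
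\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A module category over a monoidal category $\cC$ is easiest to study when it is presented by an algebra. Such presentations were found by Ostrik \cite{Os} for semisimple rigid $\cC$. They were extended to finite rigid categories in \cite{EO}, \cite{DSPS} and to finitary rigid categories in \cite{MMMT}. Stroi\'nski \cite{St} dispensed with rigidity by placing the algebra in the monoidal category $\cT=\CTamb(\cC,\cC)$ of Tambara modules. An object $X$ of a module category $\bM$ gives an algebra $[X,X]$ in $\cT$, with $[X,X](F,G)=\bM(FX,GX)$, and the main result of \cite{St} reads as follows.

\begin{theorem*}[{\cite[Theorem~2]{St}}]
Sending a module category with cyclic generator $X$ to $[X,X]$ gives a biequivalence from the bicategory of cyclic $\cC$-module categories and Tambara modules to the bicategory of algebras and bimodules in $\cT$.
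\end{theorem*}

This leaves three questions.
\begin{enumerate}
\item What happens without a cyclic generator? By \cite[Theorem~5]{St}, module categories embed into $\cT$-enriched categories. That result does not determine the image and does not treat Tambara modules.
\item Is $\cT$ forced on us, or could another monoidal category do the same work?
\item For which $\cC$ do Ostrik's algebras suffice? Particular non-rigid categories for which they fail appear in \cite[Example~2.20]{DSPS} and \cite[Section~10.4]{St}.
\end{enumerate}

The closest later work concerns abelian categories. Stroi\'nski and Zorman \cite{SZ} reconstruct module categories from lax module monads, assuming enough projectives or injectives and a suitable single generator. For comodules over a bialgebra, they also characterize left rigidity by the property that lax module endofunctors are strong. D\'ecoppet and Stroi\'nski \cite{DS} develop Morita theory by algebra objects for finite monoidal categories whose projective objects have duals.

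We answer the three questions for every $\Bbbk$-linear monoidal category $\cC$. By a \emph{base} we mean a cocomplete $\Bbbk$-linear monoidal category $\cV$ whose tensor product preserves colimits in each variable. Let $\on{Prof}(\cV)$ be the bicategory of $\cV$-categories and bimodules, and let $\on{Map}(\cV)$ consist of its left adjoint $1$-morphisms. The latter is the usual model for the $2$-category of Cauchy complete $\cV$-categories. Let $\CMod^{\cc}$ be the $2$-category of Cauchy complete module categories. For a module category $\bG$, put $\cT_{\bG}=\CTamb(\bG,\bG)$. We call $\bG$ a \emph{generator} if the images of module functors $\bG\to\cC^{\cc}$ generate the Cauchy completion $\cC^{\cc}$ under finite sums and summands. Thus $\cC$ is a generator.

\begin{theoremat}[{Theorem~\ref{MainOne}}]\label{IntroOne}
For every module category $\bG$ there is a pseudofunctor $\RR\colon\on{Prof}(\cT_{\bG})\to\CTamb$ which is locally an equivalence. It is a biequivalence if and only if $\bG$ is a generator. In particular,
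\[
\CTamb\simeq\on{Prof}(\cT)\qquad\text{and}\qquad\CMod^{\cc}\simeq\on{Map}(\cT).
\]
\end{theoremat}

The theorem of \cite{St} is the restriction to $\bG=\cC$ and to enriched categories with one object. Our second result shows that Theorem~\ref{IntroOne} lists every statement of its kind.

\begin{theoremat}[{Theorem~\ref{MainTwo}}]\label{IntroTwo}
A base $\cV$ admits a biequivalence $\on{Map}(\cV)\simeq\CMod^{\cc}$ if and only if $\cV$ is monoidally equivalent to $\cT_{\bG}$ for a generator $\bG$. If the biequivalence preserves underlying categories, then $\cV\simeq\cT$.
\end{theoremat}

The hypothesis here involves only module functors and their transformations, so Tambara modules are an output of the theorem. Next, recall that the \emph{Ostrik algebra} of $X\in\bM$ is the algebra $\bM(-X,X)$ in the presheaf category $\widehat{\cC}$.

\begin{theoremat}[{Theorem~\ref{MainThree} and Corollary~\ref{Finitary}}]\label{IntroThree}
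For Cauchy complete $\cC$, each of the following is equivalent to the existence of left duals in $\cC$:
\begin{itemize}
\item every cyclic module category is the Cauchy completion of the category of free modules over some algebra in $\widehat{\cC}$;
\item cyclic module categories with isomorphic Ostrik algebras are equivalent;
\item the Morita class of the Ostrik algebra is independent of the cyclic generator;
\item $\CMod^{\cc}\simeq\on{Map}(\cV)$ for some base $\cV$ generated by objects with right duals.
\end{itemize}
Every non-rigid finitary $\cC$ has infinitely many non-equivalent finitary cyclic module categories whose Ostrik algebra is the unit algebra.
\end{theoremat}

A separate argument gives the converse to the abelian form of Ostrik's theorem.

\begin{theoremat}[{Theorem~\ref{MainFour}}]\label{IntroFour}
A finite multiring category $\cC$ is rigid if and only if every finite abelian module category with biexact action is equivalent to the category of modules over an algebra in $\cC$.
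\end{theoremat}

Several ideas used below are not ours. For $\bG=\cC$, the definition of $\RR$ on objects is that of \cite[Section~12]{St}. Theorem~\ref{IntroOne} follows the pattern of the description of fibrations as enriched categories in \cite{BCSW}, and of the theory of collages in \cite{CKW}, \cite{GS}. The question of when two bases have the same enriched categories was studied by Street \cite{Str2}. The idea of recovering bimodules and Cauchy dense functors from a $2$-category of enriched categories goes back to \cite{Str1} and \cite{CJSV}. Lemma~\ref{Families} is a variant of it, and is also close to the description of enriched categories by marked modules in \cite{RZ1}. Theorem~\ref{IntroThree} implies that having left duals is a Morita invariant of $\cC$; for two-sided duals, compare \cite[Proposition~D]{RZ2}.

The paper is organized as follows.
\begin{itemize}
\item Section~\ref{s2} fixes notation and recalls the results we use.
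\item Section~\ref{s3} constructs $\RR$, proves Theorem~\ref{IntroOne} and determines the image of the embedding of \cite[Theorem~5]{St}.
\item Section~\ref{s4} recovers a base from its enriched categories and proves Theorem~\ref{IntroTwo}.
\item Sections~\ref{s5} and~\ref{s6} prove Theorems~\ref{IntroThree} and~\ref{IntroFour}.
\end{itemize}

\section{Preliminaries}\label{s2}

\subsection{Notational conventions}
\begin{itemize}
\item We fix a field $\Bbbk$. Categories, bicategories and functors between them are $\Bbbk$-linear, except for the auxiliary categories over $\mathbf{Set}$ in Section~\ref{s4}.
\item The category $\cC$, its module categories and all enriched categories are small. Bases are locally small.
\item We treat monoidal and module categories as strict, and write tensor products in $\cC$ and actions by juxtaposition. Module functors are strong, and need not be strict.
\item A dot denotes composition in diagrammatic order: $f\cdot g=g\circ f$.
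\item $\bM^{\cc}$ is the completion of $\bM$ under finite direct sums and direct summands. A Cauchy complete $\bM$ is \emph{cyclic} with generator $X$ if every object is a summand of a finite sum of objects $FX$.
\item Given $\one\to KL$ and $LK\to\one$ satisfying the zigzag equations, we call $L={}^{\vee}K$ a left dual of $K$, and $K=L^{\vee}$ a right dual of $L$.
\end{itemize}

\subsection{Tambara modules}

Following \cite{Ta}, \cite{PS}, \cite{CEGLMPR}, a \emph{Tambara module} $\Psi\colon\bM\pto\bN$ is a functor $\bN^{\on{op}}\otimes\bM\to\mathbf{Vec}_{\Bbbk}$ with linear maps $\Psi(Y,X)\to\Psi(HY,HX)$, $u\mapsto Hu$, for $H\in\cC$. Writing $f\cdot u\cdot g=\Psi(f,g)(u)$, the axioms are
\begin{enumerate}[label=(T\arabic*)]
\item $H(f\cdot u\cdot g)=Hf\cdot Hu\cdot Hg$;
\item $\one u=u$ and $K(Hu)=(KH)u$;
\item $hY\cdot H'u=Hu\cdot hX$ for $h\colon H\to H'$.
\end{enumerate}
Morphisms are natural transformations commuting with the maps $u\mapsto Hu$. Composition in the bicategory $\CTamb$ is given by
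\[
(\Sigma\diamond\Psi)(Z,X)=\int^{Y}\Sigma(Z,Y)\otimes\Psi(Y,X),\qquad H(u\otimes v)=Hu\otimes Hv.
\]
Limits and colimits of Tambara modules are computed pointwise. Hence each $\cT_{\bG}$ is an abelian base.

\begin{theorem}[{\cite[Section~4]{St}}]\label{Equipment}
For a module functor $\Phi\colon\bM\to\bN$, the Tambara module $\Phi_*=\bN(-,\Phi-)$ is left adjoint to $\Phi^*=\bN(\Phi-,-)$. The assignment $\Phi\mapsto\Phi_*$ is a locally full and faithful pseudofunctor, and it sends $\bM\to\bM^{\cc}$ to an equivalence. If $\bN$ is Cauchy complete, every left adjoint $\bM\pto\bN$ is isomorphic to some $\Phi_*$.
\end{theorem}

Thus $\CMod^{\cc}$ is biequivalent to the bicategory of left adjoints in $\CTamb$. In particular, $\bM\simeq\bN$ in $\CTamb$ if and only if $\bM^{\cc}\simeq\bN^{\cc}$ as module categories.

For $K\in\cC$, the module functor $-\otimes K$ gives $K_*=\cC(-,-K)$ and $K^*=\cC(-K,-)$. The assignment $K\mapsto K_*$ is a full and faithful monoidal functor $\cC^{\otimes\on{opp}}\to\cT$. For $X,Y\in\bM$ we write $[X,Y]=\bM(-X,-Y)\in\cT$.

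\subsection{Enriched categories and bimodules}

Let $\cV$ be a base. We write composition in a $\cV$-category as $\cA(a,b)\otimes\cA(b,c)\to\cA(a,c)$; in the conventions of \cite{St} this is a $\cV^{\otimes\on{opp}}$-category. A bimodule $P\colon\cA\pto\cB$ consists of objects $P(b,a)$ with a left $\cB$-action and a commuting right $\cA$-action. The composite $(Q\diamond P)(c,a)$ is the coequalizer of
\begin{equation}\label{Composite}
\bigoplus_{b,b'}Q(c,b)\otimes\cB(b,b')\otimes P(b',a)\rightrightarrows\bigoplus_{b}Q(c,b)\otimes P(b,a).
\end{equation}
This defines $\on{Prof}(\cV)$, see \cite{BCSW}. The bicategory $\on{Map}(\cV)$ has the same objects, the left adjoint bimodules, and all morphisms between these.

A $\cV$-functor $f\colon\cA\to\cB$ gives an adjunction $f_*=\cB(-,f-)\dashv f^*=\cB(f-,-)$, whose unit is invertible exactly when $f$ is full and faithful. Let $\cI$ be the $\cV$-category with one object and hom-object $\one$. Then $\on{Prof}(\cV)(\cI,\cI)=\cV$, and an object $a\in\cA$ is a $\cV$-functor $\cI\to\cA$. One calls $\cA$ \emph{Cauchy complete} if every left adjoint $\cI\pto\cA$ is \emph{representable}, that is, isomorphic to some $a_*$.

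\section{Classifying all module categories}\label{s3}

\subsection{Defining the pseudofunctor \texorpdfstring{$\RR$}{R}}

Fix a module category $\bG$, and let $\cA$ be a $\cT_{\bG}$-category with units $e_a\colon\bG(-,-)\to\cA(a,a)$. Its composition consists of associative bilinear maps
\[
\cA(a,b)(X,Y)\times\cA(b,c)(Y,Z)\to\cA(a,c)(X,Z),\qquad(u,v)\mapsto u\cdot v.
\]
The unit axioms, and the fact that composition and units are Tambara morphisms, give
\begin{gather}
e_a(f)\cdot u=f\cdot u,\qquad u\cdot e_b(g)=u\cdot g,\label{Units}\\
H(u\cdot v)=Hu\cdot Hv,\qquad He_a(f)=e_a(Hf),\label{Equivariance}
\end{gather}
for morphisms $f,g$ of $\bG$.

\begin{definition}
The category $\RR\cA$ has objects $(a,X)$, for $a\in\cA$ and $X\in\bG$, and morphism spaces $\RR\cA((a,X),(b,Y))=\cA(a,b)(X,Y)$, composed as above. An object $H\in\cC$ acts by $(a,X)\mapsto(a,HX)$ and $u\mapsto Hu$. A morphism $h$ of $\cC$ acts at $(a,X)$ by $e_a(hX)$.
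\end{definition}

\begin{lemma}
$\RR\cA$ is a module category, and $X\mapsto(a,X)$, $f\mapsto e_a(f)$ defines a strict module functor $\iota_a\colon\bG\to\RR\cA$.
\end{lemma}

\begin{proof}
By \eqref{Units}, the elements $e_a(\on{id}_X)$ are identities and $\iota_a$ is a functor. By \eqref{Equivariance}, each $H$ acts as a functor commuting with $\iota_a$. By (T2), these functors compose as required. By (T3) and \eqref{Units}, each $h$ acts as a natural transformation. The remaining axioms are equations between components of these transformations. At $(a,X)$ they are the images under $\iota_a$ of the same equations in $\bG$.
\end{proof}

For a bimodule $P\colon\cA\pto\cB$, put $\RR P((b,Y),(a,X))=P(b,a)(Y,X)$.

\subsection{\texorpdfstring{$\RR$}{R} is locally an equivalence}

\begin{proposition}\label{Local}
These assignments define a pseudofunctor $\RR\colon\on{Prof}(\cT_{\bG})\to\CTamb$ which is an isomorphism on each hom-category. Moreover, $\RR\cI=\bG$.
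\end{proposition}

\begin{proof}
The two actions on $P$ satisfy the analogues of \eqref{Units} and \eqref{Equivariance}. They therefore make $\RR P$ a profunctor $\RR\cA\pto\RR\cB$, for which the maps $u\mapsto Hu$ of the modules $P(b,a)$ satisfy (T1). Axiom (T2) is inherited from $P(b,a)$. So is (T3), by \eqref{Units}.

Conversely, let $\Psi\colon\RR\cA\pto\RR\cB$ be a Tambara module, and put $P(b,a)=\Psi(\iota_b-,\iota_a-)\in\cT_{\bG}$. Functoriality of $\Psi$ gives maps
\[
\cB(b',b)(Y',Y)\otimes P(b,a)(Y,X)\to P(b',a)(Y',X).
\]
Morphisms of $\bG$ act on all three spaces through the functors $\iota$, so these maps are natural in $Y',X$ and extranatural in $Y$. By (T1) they define a Tambara morphism $\cB(b',b)\diamond P(b,a)\to P(b',a)$. The right action is obtained in the same way, and the bimodule axioms express functoriality of $\Psi$. The two constructions are mutually inverse.

A morphism on either side is a family of linear maps $P(b,a)(Y,X)\to P'(b,a)(Y,X)$ commuting with both actions and with all $u\mapsto Hu$; naturality over $\bG$ then follows from \eqref{Units}. Hence the hom-categories are isomorphic.

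By \eqref{Composite}, the space $(Q\diamond P)(c,a)(Z,X)$ is the quotient of
\[
\bigoplus_{b,Y}Q(c,b)(Z,Y)\otimes P(b,a)(Y,X)
\]
by the relations $(q\cdot w)\otimes p=q\otimes(w\cdot p)$, where $w$ is a morphism of $\bG$ or an element of some $\cB(b,b')(Y,Y')$. By \eqref{Units}, relations of the first kind are among those of the second. The latter define the coend $(\RR Q\diamond\RR P)((c,Z),(a,X))$. On both sides $H$ acts diagonally and the outer actions are on the outer factors. We obtain a natural isomorphism $\RR Q\diamond\RR P\cong\RR(Q\diamond P)$ which fixes the symbols $q\otimes p$.

Identity bimodules are sent to hom-profunctors. In both bicategories, associators rebracket symbols and unitors evaluate actions, so the coherence axioms hold.
\end{proof}

\subsection{The essential image of \texorpdfstring{$\RR$}{R}}

We call a family of functors $\Phi_s\colon\bG\to\bN$ \emph{dominant} if every object of $\bN$ is a summand of a finite sum of objects $\Phi_sX$. So $\bG$ is a generator if and only if $\cC^{\cc}$ receives a dominant family of module functors from $\bG$.

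\begin{proposition}\label{Image}
Let $S$ be a set. A module category $\bM$ is equivalent in $\CTamb$ to some $\RR\cA$ with $\on{Ob}\cA=S$ if and only if there is a dominant family of module functors $(\Phi_s\colon\bG\to\bM^{\cc})_{s\in S}$.
\end{proposition}

\begin{proof}
The functors $\iota_a$ give a dominant family into $(\RR\cA)^{\cc}$. Necessity thus follows from Theorem~\ref{Equipment}.

Conversely, let $\phi^s_{H,X}\colon H\Phi_sX\to\Phi_s(HX)$ be the structure isomorphisms of a dominant family. Put $\cA(s,t)=\bM^{\cc}(\Phi_s-,\Phi_t-)\cong\Phi_s^*\diamond(\Phi_t)_*$. Its Tambara structure is
\begin{equation}\label{Twist}
u\mapsto(\phi^s_{H,X})^{-1}\cdot Hu\cdot\phi^t_{H,Y}.
\end{equation}
Composition in $\bM^{\cc}$ and the units $f\mapsto\Phi_sf$ commute with \eqref{Twist}, so $\cA$ is a $\cT_{\bG}$-category. The functor $\RR\cA\to\bM^{\cc}$, $(s,X)\mapsto\Phi_sX$, is full and faithful. By \eqref{Twist}, the maps $\phi^s_{H,X}$ are natural in $(s,X)\in\RR\cA$, so they make it a module functor. Since it is dominant, it induces an equivalence $(\RR\cA)^{\cc}\simeq\bM^{\cc}$.
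\end{proof}

\begin{theorem}\label{MainOne}
The pseudofunctor $\RR$ is a biequivalence if and only if $\bG$ is a generator. In that case it induces a biequivalence $\on{Map}(\cT_{\bG})\simeq\CMod^{\cc}$ sending $\cI$ to $\bG^{\cc}$.
\end{theorem}

\begin{proof}
If $\cC$ lies in the essential image, then $\bG$ is a generator by Proposition~\ref{Image}. Conversely, let $\Phi_s\colon\bG\to\cC^{\cc}$ be a dominant family. For $X\in\bM$, the module functor $F\mapsto FX$ extends to $\cC^{\cc}\to\bM^{\cc}$. Composing these extensions with the $\Phi_s$ gives a dominant family into $\bM^{\cc}$. By Propositions~\ref{Local} and~\ref{Image}, $\RR$ is a biequivalence. Restricting to left adjoints gives the last claim.
\end{proof}

Now take $\bG=\cC$. The embedding of \cite[Theorem~5]{St} sends $\bM$ to the $\cT$-category $\mathbb{S}\bM$ with the objects of $\bM$ and hom-objects $[X,Y]$. Its underlying category is $\bM$.

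\begin{corollary}
A $\cT$-category $\cA$ is equivalent to some $\mathbb{S}\bM$ if and only if $a_*\diamond F_*$ is representable for all $a\in\cA$ and $F\in\cC$. It is equivalent to $\mathbb{S}\bM$ with $\bM$ Cauchy complete if and only if it is Cauchy complete.
\end{corollary}

\begin{proof}
By Proposition~\ref{Local} and Theorem~\ref{Equipment}, the left adjoints $\cI\pto\cA$ form a category equivalent to $(\RR\cA)^{\cc}$, with $a_*\diamond F_*$ corresponding to $(a,F)$. The two conditions therefore say that every object of $\RR\cA$, respectively of $(\RR\cA)^{\cc}$, is isomorphic to some $(a,\one)$. Since $[(a,\one),(b,\one)]=\cA(a,b)$, they imply $\cA\simeq\mathbb{S}(\RR\cA)$, respectively $\cA\simeq\mathbb{S}((\RR\cA)^{\cc})$. They are necessary because $(X,F)\mapsto FX$ is an equivalence $\RR\mathbb{S}\bM\to\bM$ sending $(X,\one)$ to $X$.
\end{proof}

\section{Classifying bases of enrichment}\label{s4}

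We show that a base $\cV$ is determined by the bicategory $\on{Map}(\cV)$ and its object $\cI$. Let $\on{Cat}(\cV)$ be the ordinary category of $\cV$-categories and $\cV$-functors. We view it as a category over $\mathbf{Set}$ via $\cA\mapsto\on{Ob}\cA$. An \emph{equivalence over $\mathbf{Set}$} is a full and faithful functor which commutes with the projections and is essentially surjective on each fibre. It has a quasi-inverse of the same kind.

\subsection{Recovering enriched categories}

A family of $1$-morphisms $(x_s\colon I\to E)_{s\in S}$ in a bicategory $\mathscr{K}$ is \emph{conservative} if a $2$-morphism $\theta$ between $1$-morphisms out of $E$ is invertible whenever all $\theta x_s$ are invertible.

\begin{definition}
The category $\on{Fam}(\mathscr{K},I)$ has conservative families with domain $I$ as objects. A morphism $(x_s)_{s\in S}\to(x'_s)_{s\in S'}$ consists of a function $\sigma\colon S\to S'$ and an isomorphism class of pairs $(h,\alpha)$, where $h\colon E\to E'$ is a $1$-morphism and $\alpha_s\colon hx_s\cong x'_{\sigma s}$. It is a category over $\mathbf{Set}$ via the index set.
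\end{definition}

A biequivalence $\mathscr{K}\to\mathscr{K}'$ sending $I$ to an object equivalent to $I'$ induces an equivalence $\on{Fam}(\mathscr{K},I)\simeq\on{Fam}(\mathscr{K}',I')$ over $\mathbf{Set}$.

\begin{lemma}\label{Families}
The assignments $\cA\mapsto(a_*)_{a\in\on{Ob}\cA}$ and $f\mapsto f_*$ give an equivalence $\on{Cat}(\cV)\simeq\on{Fam}(\on{Map}(\cV),\cI)$ over $\mathbf{Set}$.
\end{lemma}

\begin{proof}
The family $(a_*)$ is conservative, because $P\diamond a_*=P(-,a)$.

Fix $\sigma\colon\on{Ob}\cA\to\on{Ob}\cB$. By transport along $\alpha$, a class of pairs $(h,\alpha)$ amounts to a right $\cA$-action on the left $\cB$-modules $\cB(-,\sigma a)$ for which the resulting bimodule is a left adjoint. By the Yoneda lemma, left $\cB$-module maps $\cB(-,\sigma a)\otimes\cA(a,a')\to\cB(-,\sigma a')$ correspond to maps $\cA(a,a')\to\cB(\sigma a,\sigma a')$. The action axioms correspond to the axioms of a $\cV$-functor $f$. The bimodule is then $f_*$, which is always a left adjoint. So our functor is full and faithful.

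Let $(x_s\colon\cI\pto\cE)_{s\in S}$ be conservative. We first reduce to the case that the $x_s$ are represented by distinct objects. Put $x_e=e_*$ for $e\in\cE$, and write $x_p^*$ for a right adjoint of $x_p$. Define $\cE'$ with objects $\on{Ob}\cE\sqcup S$ by $\cE'(p,q)=x_p^*\diamond x_q$, using the units and counits as identities and composition. The inclusion $k\colon\cE\to\cE'$ is full and faithful. Further, $\cE'(p,k-)=x_p^*$ and $\cE'(k-,q)=x_q$, so the counit of $k_*\dashv k^*$ is invertible by the definition of $\cE'(p,q)$. Thus $k^*$ is an equivalence, and $k^*\diamond s_*\cong x_s$. We may therefore assume that $S\subseteq\on{Ob}\cE$ and $x_s=s_*$.

Let $j\colon\cA\to\cE$ be the inclusion of the full subcategory on $S$. Put $D=j_*\diamond j^*$, with counit $\mu\colon D\to\cE(-,-)$. It remains to show that $\mu$ is invertible, for then $j_*$ is an equivalence. As the unit of $j_*\dashv j^*$ is invertible, the triangle identities give
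\begin{equation}\label{Idempotent}
\mu\diamond D=D\diamond\mu,\qquad\text{and}\qquad\mu_{e,s}\text{ is invertible for }s\in S.
\end{equation}

Define a $\cV$-category $\mathcal{Z}$ with objects $\on{Ob}\cE\times\{0,1\}$ by
\[
\mathcal{Z}((e,i),(e',i'))=\begin{cases}D(e,e')&\text{if }(i,i')=(1,0),\\ \cE(e,e')&\text{otherwise.}\end{cases}
\]
A composite of two factors which starts at level $1$ and ends at level $0$ has exactly one factor $D$, and we define it by the action of $\cE$ on $D$. In all other cases we apply $\mu$ to the factor $D$, if there is one, and compose in $\cE$. The units are those of $\cE$.

We check associativity. Unless a triple composite starts at level $1$ and ends at level $0$, both bracketings are obtained by applying $\mu$ and composing in $\cE$, since $\mu$ is a bimodule map. For the level sequences $1000$, $1100$ and $1110$, associativity is a bimodule axiom for $D$. For $1010$, it is the equation in \eqref{Idempotent}.

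Let $i_0,i_1\colon\cE\to\mathcal{Z}$ be the inclusions of the two levels. The units $\one\to\cE(e,e)=\mathcal{Z}((e,0),(e,1))$ define a morphism $\theta\colon(i_0)_*\to(i_1)_*$. Its component
\[
\mathcal{Z}((e,i),(e',0))\to\mathcal{Z}((e,i),(e',1))
\]
is the identity for $i=0$ and is $\mu_{e,e'}$ for $i=1$. By \eqref{Idempotent}, each $\theta\diamond s_*$ is invertible. The family is conservative, so $\theta$ is invertible, and hence so is $\mu$.
\end{proof}

\subsection{Recovering the base}

For $V_1,\dots,V_n\in\cV$, let $\lr{V_1,\dots,V_n}$ be the $\cV$-category with objects $0,\dots,n$ whose hom-object from $i$ to $j$ is $V_{i+1}\otimes\dots\otimes V_j$ for $i\le j$, and is $0$ otherwise. A $\cV$-functor from it to $\cB$, with prescribed values $b_0,\dots,b_n$ on objects, is the same as a list of morphisms $V_i\to\cB(b_{i-1},b_i)$.

\begin{proposition}\label{Recover}
Let $\cV,\cV'$ be bases. If a biequivalence $\on{Map}(\cV)\to\on{Map}(\cV')$ sends $\cI$ to an object equivalent to $\cI$, then $\cV$ and $\cV'$ are monoidally equivalent.
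\end{proposition}

\begin{proof}
Lemma~\ref{Families} gives an equivalence $\FF\colon\on{Cat}(\cV)\to\on{Cat}(\cV')$ over $\mathbf{Set}$. For $\cA$ in the fibre over $\{0,1\}$, the space of $2$-morphisms $0_*\to1_*$ is $\cV(\one,\cA(0,1))$. The biequivalence therefore gives linear isomorphisms
\begin{equation}\label{Beta}
\cV(\one,\cA(0,1))\cong\cV'(\one,(\FF\cA)(0,1)),
\end{equation}
natural in $\cA$. By the Yoneda lemma, $\FF\lr{\one}\cong\lr{\one}$ in that fibre.

\emph{Step 1: the underlying category.} Call $\cA$ \emph{reduced} if every unit $\one\to\cA(a,a)$ is invertible, that is, if every $\cV$-functor $\cI\to\cA$ is full and faithful. Now $\cI$ is initial in the fibre over a point, and the full and faithful $\cV$-functors are the cartesian morphisms over $\mathbf{Set}$. Hence $\FF\cI\cong\cI$, and $\FF$ preserves and reflects reducedness.

Let $\cA$ be reduced, with objects $\{0,1\}$. The coproduct $\cA\sqcup\lr{\one}$ in the fibre freely adjoins an arrow $0\to1$. It is thus the tensor algebra over $\cA$ of the bimodule $\cA(-,0)\otimes\cA(1,-)$. Its hom-object from $0$ to $0$ is
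\[
\bigoplus_{n\ge0}\cA(1,0)^{\otimes n},
\]
and the unit is the summand $n=0$. If this coproduct is reduced, then $\cA(1,0)=0$, so $\cA\cong\lr{\cA(0,1)}$. Conversely, $\lr{V}\sqcup\lr{\one}=\lr{V\oplus\one}$ is reduced.

Thus the full and faithful functor $V\mapsto\lr{V}$ identifies $\cV$ with the category of those $\cA$ over $\{0,1\}$ for which $\cA$ and $\cA\sqcup\lr{\one}$ are reduced. This description is respected by $\FF$. We obtain an equivalence $\Gamma\colon\cV\to\cV'$ with natural isomorphisms $\FF\lr{V}\cong\lr{\Gamma V}$.

\emph{Step 2: hom-objects.} Let $a,b$ be objects of any $\cV$-category $\cA$. Applying $\FF$ to the $\cV$-functors $\lr{V}\to\cA$ with values $a,b$ gives bijections
\[
\cV(V,\cA(a,b))\cong\cV'(\Gamma V,(\FF\cA)(a,b)).
\]
By the Yoneda lemma, $(\FF\cA)(a,b)\cong\Gamma(\cA(a,b))$, naturally with respect to all $\cV$-functors. We use these isomorphisms as identifications.

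\emph{Step 3: the tensor product.} Let $\gamma_0\colon\one\to\Gamma\one$ be the unit of $\FF\cI$. It is invertible by Step~1. Let
\[
\gamma_{U,V}\colon\Gamma U\otimes\Gamma V\to\Gamma(U\otimes V)
\]
be the composition of $\FF\lr{U,V}$ at the objects $0,1,2$. It is natural in $U,V$ by Step~2. The identities of $\Gamma U$ and $\Gamma V$ define a $\cV'$-functor $\lr{\Gamma U,\Gamma V}\to\FF\lr{U,V}$. This is an isomorphism, because on the fibre over $\{0,1,2\}$ both sides represent
\[
\cB\mapsto\cV'(\Gamma U,\cB(0,1))\times\cV'(\Gamma V,\cB(1,2)),
\]
with these identities as universal element. Its component at $(0,2)$ is $\gamma_{U,V}$, which is therefore invertible.

For $a,b,c\in\cA$, apply $\FF$ to the canonical $\cV$-functor $\lr{\cA(a,b),\cA(b,c)}\to\cA$. We find that composition in $\FF\cA$ is $\gamma$ followed by the image under $\Gamma$ of composition in $\cA$. Likewise, applying $\FF$ to $a\colon\cI\to\cA$ shows that the unit at $a$ is $\gamma_0$ followed by the image of the unit of $\cA$. Hence associativity in $\FF\lr{U,V,W}$ at $0,1,2,3$ reads
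\[
\gamma_{U\otimes V,W}\circ(\gamma_{U,V}\otimes\Gamma W)=\gamma_{U,V\otimes W}\circ(\Gamma U\otimes\gamma_{V,W}),
\]
and the unit laws of $\FF\lr{V}$ are the unit axioms for $(\Gamma,\gamma,\gamma_0)$. So $\Gamma$ is a monoidal equivalence.

\emph{Step 4: linearity.} An equivalence of additive categories is additive. Naturality and linearity of \eqref{Beta} at $\cA=\lr{\one}$ give $\Gamma(\lambda\on{id}_{\one})=\lambda\on{id}_{\Gamma\one}$ for $\lambda\in\Bbbk$. Since $\lambda f=(\lambda\on{id}_{\one})\otimes f$ and $\Gamma$ is monoidal, $\Gamma$ is linear.
\end{proof}

We say that $\mathbb{E}\colon\on{Map}(\cV)\to\CMod^{\cc}$ \emph{preserves underlying categories} if there are equivalences of categories $\mathbb{E}\cA\simeq\on{Map}(\cV)(\cI,\cA)$, pseudonatural in $\cA$.

\begin{theorem}\label{MainTwo}
For a base $\cV$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
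\item there is a biequivalence $\mathbb{E}\colon\on{Map}(\cV)\to\CMod^{\cc}$;
\item there is a biequivalence $\on{Prof}(\cV)\to\CTamb$;
\item $\cV$ is monoidally equivalent to $\cT_{\bG}$ for a generator $\bG$.
\end{enumerate}
Given $\mathbb{E}$, one may take $\bG=\mathbb{E}\cI$. If $\mathbb{E}$ preserves underlying categories, then $\cV\simeq\cT$.
\end{theorem}

\begin{proof}
Theorem~\ref{MainOne} gives (iii)$\Rightarrow$(ii), and restriction to left adjoints gives (ii)$\Rightarrow$(i).

Assume (i) and put $\bG=\mathbb{E}\cI$. Every $\cV$-category receives a conservative family from $\cI$. Hence there is a conservative family $\Phi_s\colon\bG\to\cC^{\cc}$ in $\CMod^{\cc}$. The morphisms of $\cC^{\cc}$ which factor through a finite sum of objects $\Phi_sX$ form an ideal $\mathbf{J}$, stable under the action. Let $Q\colon\cC^{\cc}\to(\cC^{\cc}/\mathbf{J})^{\cc}$ be the quotient module functor. Since $Q\Phi_s=0$, the zero endomorphism of $Q$ becomes invertible on each $\Phi_s$. It is therefore invertible, so $Q=0$. Thus $\mathbf{J}$ contains all identities, and $\bG$ is a generator.

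Theorem~\ref{MainOne} now gives a biequivalence $\on{Map}(\cV)\simeq\on{Map}(\cT_{\bG})$ which preserves $\cI$ up to equivalence. Proposition~\ref{Recover} yields (iii).

If $\mathbb{E}$ preserves underlying categories, then both $\bG$ and $\cC^{\cc}$ represent the forgetful $2$-functor on $\CMod^{\cc}$. So $\bG\simeq\cC^{\cc}$, and $\cT_{\bG}\simeq\cT$ by Theorem~\ref{Equipment}.
\end{proof}

\section{Ostrik algebras suffice only in the presence of duals}\label{s5}

In this section $\cC$ is Cauchy complete. This is no loss, since passing to $\cC^{\cc}$ does not change $\CMod^{\cc}$, $\cT$ or $\widehat{\cC}$. We equip $\widehat{\cC}$ with Day convolution $\circledast$ and regard $\cC$ as a subcategory of it. For an algebra $A\in\widehat{\cC}$, let $\on{Fr}(A)$ be the module category of free right $A$-modules $F\circledast A$, with $F\in\cC$. We write $\on{O}(X)=\bM(-X,X)$ for the Ostrik algebra of $X\in\bM$.

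\subsection{The Cayley functor}

We recall three facts from \cite[Sections~10.1, 10.2 and Theorem~4]{St}.
\begin{itemize}
\item The formula $\WW(P)=\int^{H}H_*\otimes P(H)$ defines a strong monoidal functor $\WW\colon\widehat{\cC}^{\otimes\on{opp}}\to\cT$ extending $K\mapsto K_*$. It is a variant of the Cayley functor of \cite{PS}.
\item There is an algebra morphism $\omega_{X,X}\colon\WW(\on{O}(X))\to[X,X]$. For $f\colon F\to GH$ and $u\colon HX\to X$, it sends $f\otimes u$ to $fX\cdot Gu$.
\item If $X$ is a cyclic generator of $\bM$ and $\omega_{X,X}$ is invertible, then $\bM\simeq\on{Fr}(\on{O}(X))^{\cc}$.
\end{itemize}

For $\Psi\in\cT$, the Yoneda lemma gives $\Psi\diamond K_*\cong\Psi(-,-K)$ and $K^*\diamond\Psi\cong\Psi(-K,-)$. Moreover,
\begin{equation}\label{Yoneda}
\cT(K_*,\Psi)\cong\Psi(K,\one),\qquad\cT(K^*,\Psi)\cong\cT(\one_*,\Psi\diamond K_*)\cong\Psi(\one,K).
\end{equation}
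The first isomorphism is in \cite[Section~3]{St}, and the second follows from it and $K_*\dashv K^*$.

By \eqref{Yoneda}, $\WW$ is left adjoint to the exact functor $\rho\colon\Psi\mapsto\Psi(-,\one)$. The unit is invertible by the Yoneda lemma. The counit $\omega_{\Psi}$ sends $f\otimes u$ to $f\cdot Gu$, so $\omega_{[X,X]}=\omega_{X,X}$. Put
\[
\mathcal{L}=\{\Psi\mid\omega_{\Psi}\text{ is invertible}\},\qquad\mathcal{N}=\{\Psi\mid\Psi(-,\one)=0\}.
\]
Then $\mathcal{L}$ is the essential image of $\WW$. It is closed under sums, summands and the functors $-\diamond K_*$, and $\mathcal{L}\cap\mathcal{N}=0$.

The first implication in the next proof is the usual argument for rigid categories, compare \cite[Sections~3 and~4]{PS}.

\begin{proposition}\label{Cayley}
The category $\cC$ has left duals if and only if $\mathcal{N}=0$, if and only if $\WW$ is an equivalence. If $K$ has no left dual, then the cokernel of $\omega_{K^*}$ is a non-zero object of $\mathcal{N}$.
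\end{proposition}

\begin{proof}
Assume that $\cC$ has left duals. Let $\Psi\in\mathcal{N}$ and $u\in\Psi(F,G)$. Let $L$ be a left dual of $G$, with $\eta\colon\one\to GL$ and $\varepsilon\colon LG\to\one$. By (T1)--(T3),
\[
u=u\cdot\eta G\cdot G\varepsilon=\eta F\cdot G(Lu\cdot\varepsilon).
\]
Since $Lu\cdot\varepsilon\in\Psi(LF,\one)=0$, we get $u=0$. Thus $\mathcal{N}=0$.

As $\rho$ is exact and inverts $\omega_{\Psi}$, the kernel and cokernel of $\omega_{\Psi}$ lie in $\mathcal{N}$. Hence $\WW$ is an equivalence if and only if $\mathcal{N}=0$.

Finally, suppose that $\omega_{K^*}$ is an epimorphism. Then $K^*$ is a quotient of a coproduct of objects $F_*$. By \eqref{Yoneda}, $\cT(K^*,-)$ preserves colimits, so $K^*$ is a summand of a finite such coproduct. Since $\cC$ is Cauchy complete, $K^*\cong L_*$ for some $L\in\cC$. The adjunction $K_*\dashv L_*$ lifts along the full and faithful monoidal functor $\cC^{\otimes\on{opp}}\to\cT$, and exhibits $L$ as a left dual of $K$.
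\end{proof}

\subsection{Square-zero extensions of the regular module category}

For $\Psi\in\cT$, let $\bM_{\Psi}$ be the image under $\RR$ of the algebra $\one_*\oplus\Psi$ in which $\Psi$ squares to zero. It has the objects of $\cC$, and
\[
\bM_{\Psi}(F,G)=\cC(F,G)\oplus\Psi(F,G),\qquad(f,u)\cdot(g,v)=(f\cdot g,\,f\cdot v+u\cdot g).
\]

\begin{lemma}\label{SquareZero}
The module category $\bM_{\Psi}$ is Cauchy complete, and cyclic with generator $\one$. If $0\ne\Psi\in\mathcal{N}$, then $\on{O}(\one)$ is the unit algebra, and $\bM_{\Psi}$ is not equivalent to $\on{Fr}(A)^{\cc}$ for any algebra $A\in\widehat{\cC}$.
\end{lemma}

\begin{proof}
Direct sums are inherited from $\cC$. Let $p=(q,u)$ be an idempotent. Then $q$ is an idempotent of $\cC$, and $t=pq+(1-p)(1-q)$ is congruent to the identity modulo the square-zero ideal $\Psi$. So $t$ is invertible, and $pt=tq$. As $q$ splits, so does $p$. Clearly $\one$ is a cyclic generator. If $\Psi\in\mathcal{N}$, the unit $\cC(-,\one)\to\bM_{\Psi}(-,\one)$ of $\on{O}(\one)$ is invertible.

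Suppose that $\Psi\in\mathcal{N}$ and $\bM_{\Psi}\simeq\on{Fr}(A)^{\cc}$, and let $Y$ correspond to the free module $A$. The isomorphisms
\[
\on{Hom}_A(F\circledast A,G\circledast A)\cong(G\circledast A)(F)\cong\int^H\cC(F,GH)\otimes A(H)
\]
carry the action of $K$ to $f\otimes u\mapsto Kf\otimes u$. Hence $[Y,Y]\cong\WW(A)\in\mathcal{L}$, and $[Y,FY]\cong[Y,Y]\diamond F_*\in\mathcal{L}$ for all $F$. Since $Y$ is a cyclic generator, $\one$ is a summand of some $FY$, and so
\[
[Y,\one]=Y^*\oplus\Psi(-Y,-)\in\mathcal{L}.
\]
The second summand also lies in $\mathcal{N}$, so it vanishes. Every object is a summand of some $FY$ in $\bM_{\Psi}$, and thus also in its quotient $\cC$. Therefore $\Psi=0$.
\end{proof}

\begin{lemma}\label{MoritaTrivial}
An algebra $B\in\widehat{\cC}$ which is Morita equivalent to the unit algebra is a representable presheaf.
\end{lemma}

\begin{proof}
View $B$ as a $\widehat{\cC}$-category with one object $b$. Let $P\colon\cI\pto B$ be an equivalence with quasi-inverse $Q$. Then $U=Q\diamond b_*$ is left adjoint to $U'=b^*\diamond P$, and $U'\circledast U\cong b^*\diamond b_*=B$. The functor $\on{Hom}(\one,-)$ on $\widehat{\cC}$ preserves colimits. By duality, so do $\on{Hom}(U,-)$ and $\on{Hom}(U',-)$. As $\cC$ is Cauchy complete, $U$ and $U'$ are representable, and hence so is $B$.
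\end{proof}

\subsection{The converse to Ostrik's theorem}

\begin{theorem}\label{MainThree}
The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\cC$ has left duals;
\item $\WW$ is an equivalence;
\item every cyclic module category is equivalent to $\on{Fr}(A)^{\cc}$ for an algebra $A\in\widehat{\cC}$;
\item cyclic module categories whose generators have isomorphic Ostrik algebras are equivalent;
\item any two cyclic generators of a module category have Morita equivalent Ostrik algebras;
\item $\CMod^{\cc}\simeq\on{Map}(\cV)$ for a base $\cV$ in which every object receives an epimorphism from a coproduct of objects with right duals.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{Cayley}, each of (a) and (b) is equivalent to $\mathcal{N}=0$.

Assume (b). Then all $\omega_{X,X}$ are invertible, which gives (c). For cyclic generators $X\in\bM$ and $Y\in\bN$, the algebras $\on{O}(X)$ and $\on{O}(Y)$ are Morita equivalent if and only if $[X,X]$ and $[Y,Y]$ are. By Section~\ref{s3}, or \cite[Theorem~3]{St}, this holds if and only if $\bM\simeq\bN$. This gives (d) and (e). For (f), take $\cV=\cT$, which is generated by the objects $F_*$.

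Assume that $0\ne\Psi\in\mathcal{N}$. Then (c) fails by Lemma~\ref{SquareZero}. Let $\kappa$ be a cardinal larger than the dimension of every morphism space of $\cC$, and put $\bM=\bM_{\Psi^{\oplus\kappa}}$. Choose $Y\in\cC$ which has $\one$ as a summand and satisfies $\Psi(Y,Y)\ne0$. Then $\dim\bM(Y,Y)\ge\kappa$. So $\bM\not\simeq\cC$, although in both the generator $\one$ has the unit algebra as its Ostrik algebra. Thus (d) fails. The object $Y$ is another cyclic generator of $\bM$, and $\on{O}(Y)$ is not representable, since $\on{O}(Y)(\one)=\bM(Y,Y)$. By Lemma~\ref{MoritaTrivial}, (e) fails.

Finally, assume (f). By Theorem~\ref{MainTwo} we may take $\cV=\cT_{\bG}$ for a generator $\bG$. The objects with right duals in $\cT_{\bG}$ are the left adjoint Tambara modules. Choose finitely many module functors $p_i\colon\bG\to\cC$ and objects $X_i\in\bG$ such that $\one$ is a summand of $\bigoplus_ip_iX_i$. Let $x_i\colon\cC\to\bG$ send $F$ to $FX_i$. Then the unit of $\cT$ is a summand of $\bigoplus_i(p_i)_*\diamond(x_i)_*$. Hence any $\Psi\in\cT$ is a summand of
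\[
\bigoplus_{i,j}(p_i)_*\diamond\big((x_i)_*\diamond\Psi\diamond(p_j)_*\big)\diamond(x_j)_*.
\]
Each bracketed term lies in $\cT_{\bG}$, so it is a quotient of a coproduct of left adjoints. Composition preserves colimits, and a composite of left adjoints is a left adjoint. Therefore $\Psi$ is a quotient of a coproduct of left adjoints $\cC\pto\cC$. By Theorem~\ref{Equipment}, these have the form $F_*$. If $\Psi\in\mathcal{N}$, every map $F_*\to\Psi$ vanishes by \eqref{Yoneda}, so $\Psi=0$. Thus $\mathcal{N}=0$.
\end{proof}

Recall that a category is \emph{finitary} if it is equivalent to the category of finitely generated projective modules over a finite-dimensional algebra.

\begin{corollary}\label{Finitary}
If $\cC$ is finitary and not rigid, then it has infinitely many pairwise non-equivalent finitary cyclic module categories with the unit algebra as Ostrik algebra, none of which has the form $\on{Fr}(A)^{\cc}$.
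\end{corollary}

\begin{proof}
Some object has no left dual. Otherwise the full and faithful contravariant functor ${}^{\vee}(-)$ would permute the finitely many classes of indecomposables, and $\cC$ would be rigid. Proposition~\ref{Cayley} thus gives $0\ne\Psi\in\mathcal{N}$ with finite-dimensional values.

Let $B$ be a multiplicity-free additive generator of $\cC$, so that $\Psi(B,B)\ne0$. For $n\ge1$, the object $B$ is also a multiplicity-free additive generator of $\bM_{\Psi^{\oplus n}}$, because the projection to $\cC$ has square-zero kernel. Its endomorphism algebra has dimension $\dim\cC(B,B)+n\dim\Psi(B,B)$. So these categories are finitary and pairwise non-equivalent. Lemma~\ref{SquareZero} gives the remaining claims.
\end{proof}

\begin{remark}
Reversing the morphisms of $\cC$ and of its module categories gives the corresponding statements for right duals and the copresheaves $\bM(X,-X)$, which underlie the coalgebras of \cite{MMMT}.
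\end{remark}

\section{Finite multiring categories}\label{s6}

In this section $\cC$ is a \emph{finite multiring category}, that is, a finite abelian monoidal category with biexact tensor product. Let $\mathcal{D}$ be the class of objects which have a right dual. It is closed under tensor products. Since module endofunctors of $\cC$ are given by right multiplication, $D\in\mathcal{D}$ if and only if $-\otimes D$ has a left adjoint in $\CMod$. That adjoint is $-\otimes D^{\vee}$. We call $D$ \emph{faithful} if $-\otimes D$ is faithful. The first lemma is standard.

\begin{lemma}\label{Cokernels}
The class $\mathcal{D}$ is closed under cokernels. So is the class of objects which have a left dual.
\end{lemma}

\begin{proof}
Let $Z$ be the cokernel of a morphism $D_1\to D_0$ in $\mathcal{D}$, and let $K$ be the kernel of its transpose $D_0^{\vee}\to D_1^{\vee}$. The map $D_0K\to D_0D_0^{\vee}\to\one$ vanishes on $D_1K$, so it descends to $ZK\to\one$. The map $\one\to D_0^{\vee}D_0\to D_0^{\vee}Z$ becomes zero in $D_1^{\vee}Z$, so it lifts to $\one\to KZ$. After composition with the epimorphism $D_0\to Z$, respectively the monomorphism $K\to D_0^{\vee}$, the zigzag equations reduce to those of $D_0$. Reversing the tensor product gives the second claim.
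\end{proof}

\begin{lemma}\label{Cancel}
If $D\in\mathcal{D}$ is faithful and $YD\in\mathcal{D}$, then $Y\in\mathcal{D}$.
\end{lemma}

\begin{proof}
The exact functor $-\otimes Y$ has a left adjoint $\Lambda$, with unit $\eta$. Let $\xi_{F,Z}\colon\Lambda(FZ)\to F\Lambda(Z)$ correspond to $F\eta_Z$ under the adjunction. By doctrinal adjunction \cite{Ke}, $-\otimes Y$ has a left adjoint in $\CMod$ if and only if $\xi$ is invertible.

The functor $\Lambda(-\otimes D^{\vee})$ is left adjoint to $-\otimes YD$, and the corresponding comparison maps are $\xi_{F,ZD^{\vee}}$. These are invertible, as $YD\in\mathcal{D}$. Since $-\otimes D$ is faithful, the counits $ZDD^{\vee}\to Z$ are epimorphisms. So every object is the cokernel of a morphism between objects of the form $Z'D^{\vee}$. The source and target of $\xi_{F,-}$ are right exact, hence $\xi$ is invertible.
\end{proof}

For $Y\in\cC$, let $\mathbf{E}_Y$ be the category of triples $(M,N,f\colon M\to NY)$, with the action $F(M,N,f)=(FM,FN,Ff)$. It is abelian, with kernels and cokernels computed componentwise, so the action is biexact. It is also finite. Indeed, write $\cC\simeq R\text{-mod}$, and write the left adjoint of $-\otimes Y$ as $W\otimes_R-$. Then $\mathbf{E}_Y$ is the category of modules over $\left(\begin{smallmatrix}R&0\\W&R\end{smallmatrix}\right)$.

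\begin{lemma}\label{Cover}
If $\mathbf{E}_Y\simeq\on{mod}_{\cC}A$ for an algebra $A\in\cC$, then there is an epimorphism $D'\to YD$ with $D,D'\in\mathcal{D}$ and $D$ faithful.
\end{lemma}

\begin{proof}
The forgetful functor gives an exact, faithful module functor $U\colon\mathbf{E}_Y\to\cC$ which has a left adjoint in $\CMod$. The module functors
\[
\sigma(Z)=(Z,0,0),\qquad\sigma'(Z)=(ZY,Z,\on{id})
\]
are right adjoint in $\CMod$ to the two projections $\mathbf{E}_Y\to\cC$. Hence $U\sigma\cong-\otimes D$ and $U\sigma'\cong-\otimes D'$ with $D,D'\in\mathcal{D}$. As $U\sigma$ is faithful, so is $D$. Now apply $U$ to the epimorphism $(\on{id},0)\colon\sigma'(\one)\to\sigma(Y)$.
\end{proof}

\begin{theorem}\label{MainFour}
A finite multiring category $\cC$ is rigid if and only if every finite abelian $\cC$-module category with biexact action is equivalent to $\on{mod}_{\cC}A$ for some algebra $A\in\cC$.
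\end{theorem}

\begin{proof}
For rigid $\cC$, this is the reconstruction theorem of \cite{EO}, in the form \cite[Theorem~2.24]{DSPS}.

For the converse, let $Y\in\cC$. Lemma~\ref{Cover} gives an epimorphism $D'\to YD$; let $K$ be its kernel. Applied to $K$, the same lemma gives an epimorphism $E'\to KE$. Here $D,D',E,E'\in\mathcal{D}$, and $D,E$ are faithful. We obtain an exact sequence
\[
E'\to D'E\to YDE\to0.
\]
By Lemma~\ref{Cokernels}, $YDE\in\mathcal{D}$. Since $DE\in\mathcal{D}$ is faithful, Lemma~\ref{Cancel} gives $Y\in\mathcal{D}$. Thus $\cC$ has right duals.

Let $P$ be projective and $X$ arbitrary. The functors $\cC(XP,-)\cong\cC(P,X^{\vee}-)$ and $\cC(PX^{\vee},-)\cong\cC(P,-X)$ are exact, so $XP$ and $PX^{\vee}$ are projective. Hence $P^{\vee}$, being a summand of $P^{\vee}PP^{\vee}$, is projective. The full and faithful contravariant functor $(-)^{\vee}$ therefore permutes the finitely many classes of indecomposable projectives. So every projective object has a left dual. By Lemma~\ref{Cokernels}, so does every object.
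\end{proof}

\begin{remark}
Biexactness of the tensor product cannot be weakened to right exactness in Theorem~\ref{MainFour}. Reconstruction by algebras persists for the pre-multitensor categories of \cite[Section~2]{DS}, in which only projective objects need have duals. We do not know whether it characterizes them among finite categories with right exact tensor product.
\end{remark}

\end{document}
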